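\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}
\title{Sharp Minkowski inequalities for mixed multiplicities of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an integral formula for the mixed multiplicities of two filtrations of $m_R$-primary ideals in an arbitrary Noetherian local ring $R$. It determines all inequalities between these numbers and the multiplicities of the joins of the two filtrations. We use it to add a quadratic remainder, with the best possible constant, to each of the four Minkowski inequalities, and to characterize equality in each of them. We also obtain sharp inequalities for any number of filtrations, and in dimension two we find all inequalities between their mixed multiplicities.
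\end{abstract}

\maketitle

\section{Introduction}

Mixed multiplicities of $m_R$-primary ideals in a Noetherian local ring $R$ go back to Bhattacharya \cite{Bh}, Rees \cite{R}, and Teissier and Risler \cite{T1}. They satisfy the Minkowski inequalities of Teissier \cite{T2} and of Rees and Sharp \cite{RS}. In this paper we determine how far these inequalities can be strengthened, for ideals and for filtrations.

Throughout, $R$ is a Noetherian local ring of dimension $d\ge 2$, $M$ is a finitely generated $R$-module, and filtrations consist of $m_R$-primary ideals. Cutkosky, Sarkar and Srinivasan \cite{CSS} constructed mixed multiplicities of filtrations, and proved the following theorem, when the nilradical of $\hat R$ has dimension less than $d$. Cid-Ruiz and Monta\~no \cite{CRM} extended this to graded families. Recently Cutkosky \cite{C2} removed the condition on $\hat R$, by taking limits of multiplicities in place of limits of lengths.

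\begin{Theorem}\label{Old}(\cite[Theorem 6.3]{CSS}, \cite{C2})
Suppose that $\cI$ and $\cJ$ are filtrations, and let $e_k=e_R(\cI^{[d-k]},\cJ^{[k]};M)$. Then for $1\le k\le d-1$,
\begin{enumerate}
\item[1)] $e_k^2\le e_{k-1}e_{k+1}$,
\item[2)] $e_ke_{d-k}\le e_0e_d$,
\item[3)] $e_k^d\le e_0^{d-k}e_d^k$, and
\item[4)] $e_R(\cI\cJ;M)^{1/d}\le e_0^{1/d}+e_d^{1/d}$.
\end{enumerate}
\end{Theorem}

Equality in 4) was characterized for ideals by Teissier \cite{T3}, Rees and Sharp \cite{RS} and Katz \cite{Ka}. For filtrations this was done by Cutkosky \cite{C1} and by Blum, Liu and Qi \cite{BLQ}, and in arbitrary Noetherian local rings in \cite{C2}. These results do not estimate the gap between the two sides. They also do not describe when a single one of the inequalities 1) is an equality.

We measure the gap as follows. For real $t>0$, define the filtrations
$$
\cJ^{(t)}=\{J_{\lceil tm\rceil}\}\quad\mbox{and}\quad
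\cI\vee\cJ=\Big\{\sum_{a+b=m}I_aJ_b\Big\}.
$$
The join $\cI\vee\cJ$ is the smallest filtration containing $\cI$ and $\cJ$. The join of the $I$-adic and $J$-adic filtrations is the $(I+J)$-adic filtration. The function
$$
h(t)=e_R(\cI\vee\cJ^{(t)};M)
$$
satisfies $h(t)\le t^ke_k$ for $0\le k\le d$. If $e_0e_d>0$, respectively $e_{k-1}e_{k+1}>0$, we define
\begin{equation}\label{defect}
\delta=\delta(\cI,\cJ)=1-\frac{h\big((e_0/e_d)^{1/d}\big)}{e_0},\qquad
\delta_k=1-\frac{h(s_k)}{s_k^{k-1}e_{k-1}},
\end{equation}
where $s_k=(e_{k-1}/e_{k+1})^{1/2}$. These numbers lie in $[0,1]$. For instance, if $e_0=e_d$, then $\delta$ is the proportion of the multiplicity which is lost on passing from $\cI$ to $\cI\vee\cJ$.

\begin{Theorem}\label{Main}(Sharp Minkowski inequalities)
Suppose that $\cI$ and $\cJ$ are filtrations, $1\le k\le d-1$ and $\theta=k/d$. Assume that $e_{k-1}e_{k+1}>0$ in 1), and that $e_0e_d>0$ in 2), 3) and 4). Let $\alpha=e_0^{1/d}$ and $\beta=e_d^{1/d}$. Then
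\begin{enumerate}
\item[1)] $e_k^2\le \big(1-\frac{4}{d^2}\delta_k^2\big)\,e_{k-1}e_{k+1}$,
\item[2)] $e_ke_{d-k}\le \big(1-4\theta(1-\theta)\delta^2\big)\,e_0e_d$,
\item[3)] $e_k\le \big(1-2\theta(1-\theta)\delta^2\big)\,e_0^{1-\theta}e_d^{\theta}$, and
\item[4)] $e_R(\cI\cJ;M)\le(\alpha+\beta)^d-\frac{2(d-1)}{d}\,\alpha\beta(\alpha+\beta)^{d-2}\delta^2$.
\end{enumerate}
Equality holds in 1) of Theorem \ref{Old} if and only if $\delta_k=0$. It holds in any one of 2), 3), 4) of Theorem \ref{Old} if and only if $\delta=0$.

For every $R$, every $M$ of dimension $d$ and every $k$, the four coefficients of $\delta_k^2$ and $\delta^2$ are the largest possible.
\end{Theorem}

Proposition \ref{Exact} gives the exact upper bounds for $e_k$ and $e_R(\cI\cJ;M)$ over the whole range of $e_0$, $e_d$ and $h(1)$. For ideals, the condition $\delta_k=0$ becomes a condition on reductions (Corollary \ref{Red}). The inequalities remain true with further filtrations in some of the positions (Theorem \ref{Rel}). This gives a remainder term and an equality criterion for the general inequality of Alexandrov--Fenchel type, which is discussed in \cite{KK}. For the equality problem for convex bodies, see \cite{SvH} and \cite{AF}.

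A simple example explains the form of our second theorem. Let $R=M=\CC[[x_1,\ldots,x_d]]$ and take the adic filtrations of $(x_1^{b_1},\ldots,x_d^{b_d})$ and $m_R$, where $b_1\ge\cdots\ge b_d$. Then $e_k=b_{k+1}\cdots b_d$ and $h(t)=\min_kt^ke_k$. We show that every pair of filtrations is numerically a mixture of pairs of this kind. Let
$$
C_n=\{(c_0,\ldots,c_n)\in\RR_{\ge0}^{n+1}\mid c_k^2\le c_{k-1}c_{k+1}\mbox{ for }0<k<n\}.
$$
A measure on $C_n$ will mean a finite positive Borel measure with compact support.

\begin{Theorem}\label{Int}
\begin{enumerate}
\item[1)] For any filtrations $\cI$ and $\cJ$, there is a measure $\pi$ on $C_d$ such that
\begin{equation}\label{formula}
\begin{aligned}
e_R(\cI^{[d-k]},\cJ^{[k]};M)&=\int c_k\,d\pi,\\
e_R(\cI\vee\cJ^{(t_1)},\ldots,\cI\vee\cJ^{(t_d)};M)&=\int\min_{0\le j\le d}(t_1\cdots t_jc_j)\,d\pi
\end{aligned}
\end{equation}
for $0\le k\le d$ and all real $0<t_1\le\cdots\le t_d$.
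\item[2)] Suppose that $\dim M=d$, and let $\pi$ be any measure on $C_d$. Then there is a sequence of pairs of Noetherian filtrations of $R$ for which all the left hand sides of (\ref{formula}) converge to the right hand sides.
\end{enumerate}
\end{Theorem}

Thus a non-strict inequality between continuous functions of finitely many of these multiplicities holds for all pairs of filtrations exactly when it holds for the integrals. In this sense the list of inequalities for two filtrations is complete.

For more filtrations we have the next two theorems. A matrix is completely positive if it is a sum of matrices $\xi\xi^T$, where the $\xi$ are column vectors with nonnegative entries.

\begin{Theorem}\label{Many}
Suppose that $\cI(1),\ldots,\cI(r)$ are filtrations, $r\ge2$, and $d_1,\ldots,d_r$ are positive integers with sum $d$. Let $\theta_j=d_j/d$ and $E=e_R(\cI(1)^{[d_1]},\ldots,\cI(r)^{[d_r]};M)$.
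\begin{enumerate}
\item[1)] With each $t_j$ running over $(0,\infty)$,
$$
E\le\frac{d_1\cdots d_r}{d}\int\cdots\int e_R\big(\cI(1)\vee\cI(2)^{(t_2)}\vee\cdots\vee\cI(r)^{(t_r)};M\big)\prod_{j=2}^r\frac{dt_j}{t_j^{d_j+1}}.
$$
\item[2)] If all $e_R(\cI(j);M)$ are positive, then for every $i$,
$$
E\le\Big(1-2\theta_i\sum_{j\ne i}\theta_j\,\delta(\cI(i),\cI(j))^2\Big)\prod_{j=1}^re_R(\cI(j);M)^{\theta_j}.
$$
\end{enumerate}
If $\dim M=d$, then the constants $d_1\cdots d_r/d$ and $2$ are the best possible.
\end{Theorem}

\begin{Theorem}\label{CP}
For any filtrations $\cI(1),\ldots,\cI(r)$ and $\cK(3),\ldots,\cK(d)$, the $r\times r$ matrix with entries $e_R(\cI(i),\cI(j),\cK(3),\ldots,\cK(d);M)$ is completely positive. If $d=\dim M=2$, then every completely positive matrix is a limit of such matrices.
\end{Theorem}

So all inequalities between mixed multiplicities of $r$ filtrations are known if $r=2$ or $d=2$. We do not determine them when $r\ge3$ and $d\ge3$. That question is a local form of Alexandrov's problem \cite{H}, and in Section \ref{Several} we show that two natural answers to it are wrong.

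The closest earlier construction known to us is in \cite{BLQ}, where a measure on $\RR^2$ attached to two filtrations computes multiplicities along the geodesic between them. Theorem \ref{Main} is a local counterpart of the refined Brunn--Minkowski inequality of Figalli, Maggi and Pratelli \cite{FMP}. Lutwak's comparison of mixed volumes with dual mixed volumes \cite{Lu} suggested 1) of Theorem \ref{Many}. The key step (\ref{compare}) below is modeled on the comparison principle of Bedford and Taylor \cite{BT}.

In Section \ref{Sums} we prove the integral formula for ideals, starting from an elementary identity for the sum of two ideals. We pass to filtrations in Section \ref{Filt}, and prove the converse in Section \ref{Param}. Theorem \ref{Main} is proven in Section \ref{Mink}, and Theorems \ref{Many} and \ref{CP} in Section \ref{Several}. We use neither Theorem \ref{Old} nor Okounkov bodies.

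We write $\NN$ for the nonnegative integers, $\ZZ_+$ and $\QQ_+$ for the positive integers and rationals, and $x_+=\max(x,0)$. Length is denoted by $\lambda$, and $\overline I$ is the integral closure of an ideal $I$. A filtration is a chain $R=I_0\supset I_1\supset\cdots$ of ideals with $I_aI_b\subset I_{a+b}$ and $I_m$ an $m_R$-primary ideal for $m>0$. The product $\cI\cJ$ is $\{I_mJ_m\}$. A superscript $[k]$ means that an entry is repeated $k$ times.

\section{Multiplicities of sums of ideals}\label{Sums}

We use the following standard properties of the mixed multiplicity $e_R(I_1,\ldots,I_d;M)$ of $m_R$-primary ideals \cite[Chapters 11 and 17]{HS}.
\begin{enumerate}
\item[(M1)] It is nonnegative, symmetric, and additive with respect to products of ideals in each position.
\item[(M2)] If $I\subset\overline J$, then $e_R(I,I_2,\ldots,I_d;M)\ge e_R(J,I_2,\ldots,I_d;M)$.
\item[(M3)] If $y_1,\ldots,y_d$ is a system of parameters with $y_j\in I_j$, then
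$$
e_R(I_1,\ldots,I_d;M)\le e_R((y_1,\ldots,y_d);M).
$$
Equality holds if the $y_j$ form a joint reduction. Joint reductions exist if $R/m_R$ is infinite.
\item[(M4)] If $x_1,\ldots,x_d$ is a system of parameters, then
$$
e_R((x_1^{a_1},\ldots,x_d^{a_d});M)=a_1\cdots a_d\,e_R((x_1,\ldots,x_d);M).
$$
\end{enumerate}

Consider all rank one discrete valuations $v$ of the quotient fields of the rings $R/P$, with $P$ a minimal prime, which are nonnegative on $R/P$. An $m_R$-primary ideal $I$ defines a function $\phi_I(v)=v(I)$ on this set. We have $\phi_{IJ}=\phi_I+\phi_J$ and $\phi_{I+J}=\min(\phi_I,\phi_J)$. By the valuative criterion, $\phi_I\ge\phi_J$ if and only if $I\subset\overline J$.

Let $\cP$ be the set of functions $\phi_I/m$ with $m\in\ZZ_+$. It is closed under sums, minima and multiplication by $\QQ_+$. By (M1) and (M2), the rule
$$
\Big\langle\frac{\phi_{I_1}}{m_1}\cdots\frac{\phi_{I_d}}{m_d}\Big\rangle=\frac{e_R(I_1,\ldots,I_d;M)}{m_1\cdots m_d}
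$$
defines a symmetric multilinear form on the $\QQ$-span of $\cP$. On $\cP^d$ it is nonnegative and nondecreasing in each variable. Products inside the brackets are always formal products, as for intersection numbers.

\begin{Lemma}\label{Local}
Suppose that $f,g,\psi_3,\ldots,\psi_d\in\cP$ and $u=\min(f,g)$. Then
$$
\langle(f-u)(g-u)\psi_3\cdots\psi_d\rangle=0.
$$
\end{Lemma}

\begin{proof}
After clearing denominators, $f=\phi_I$, $g=\phi_J$, $\psi_j=\phi_{K_j}$, and $u=\phi_L$ with $L=I+J$. For $a\in\NN^{d+1}$ let
$$
N_a=I^{a_1}J^{a_2}L^{a_3}K_3^{a_4}\cdots K_d^{a_{d+1}}M,\qquad
Q_a=(ILN_a\cap JLN_a)/IJN_a.
$$
Then $\bigoplus Q_a$ is a subquotient of $\bigoplus N_a$. It is therefore a finitely generated module over the multi-Rees algebra of $I,J,L,K_3,\ldots,K_d$.

If $y\in ILN_a\cap JLN_a$, then both $Iy$ and $Jy$ lie in $IJLN_a$, so $Ly\subset IJLN_a$. Thus $\bigoplus Q_a$ is annihilated by the component $L$ of degree $(0,0,1,0,\ldots,0)$ of the multi-Rees algebra. This algebra is standard graded, so $Q_a=0$ for $a_3\gg0$. Since $ILN_a+JLN_a=L^2N_a$, we obtain
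\begin{equation}\label{lengths}
\lambda(M/IJN_a)+\lambda(M/L^2N_a)=\lambda(M/ILN_a)+\lambda(M/JLN_a)
\end{equation}
for $a_3\gg0$.

When all $a_i$ are large, $\lambda(M/N_a)$ is a polynomial $P(a)$ of degree at most $d$. Its part of degree $d$ is $G(a)=\langle F_a^d\rangle/d!$, where
$$
F_a=a_1f+a_2g+a_3u+a_4\psi_3+\cdots+a_{d+1}\psi_d
$$
\cite[Theorem 17.4.2]{HS}. Let $T_i$ be the operator which replaces $a_i$ with $a_i+1$. Equation (\ref{lengths}) says that $(T_1-T_3)(T_2-T_3)P=0$. The part of degree $d-2$ of this identity is $(\partial_1-\partial_3)(\partial_2-\partial_3)G=0$, that is, $\langle(f-u)(g-u)F_a^{d-2}\rangle=0$. Now take the coefficient of $a_4\cdots a_{d+1}$.
\end{proof}

For the rest of this section, fix $A,B\in\cP$, an integer $n$ with $2\le n\le d$, and a formal product $\omega$ of $d-n$ elements of $\cP$. For $t\in\QQ_+$, let
$$
u_t=\min(A,tB),\qquad e_k=\langle A^{n-k}B^k\omega\rangle,\qquad g_k(t)=\langle u_tA^{n-k}B^{k-1}\omega\rangle.
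$$
Here $0\le k\le n$ for $e_k$, and $1\le k\le n$ for $g_k$.

\begin{Lemma}\label{Tele}
If $s\le t$ are in $\QQ_+$ and $\psi_3,\ldots,\psi_d\in\cP$, then
\begin{equation}\label{rel}
\langle(sB-u_s)(A-u_t)\psi_3\cdots\psi_d\rangle=0.
\end{equation}
If $t_1\le\cdots\le t_n$ are in $\QQ_+$, then
\begin{equation}\label{tele}
\langle u_{t_1}\cdots u_{t_n}\omega\rangle=t_1\cdots t_ne_n+\sum_{k=1}^nt_1\cdots t_{k-1}\big(g_k(t_k)-t_ke_k\big).
\end{equation}
\end{Lemma}

\begin{proof}
The functions $sB-u_s=(sB-A)_+$ and $A-u_t=(A-tB)_+$ are nonnegative, and at each valuation one of them vanishes. So the minimum of $sB+u_t$ and $A+u_s$ is $u_s+u_t$. Lemma \ref{Local}, applied to these two functions, gives (\ref{rel}).

We have the telescoping identity
$$
u_{t_1}\cdots u_{t_n}=t_1\cdots t_nB^n+\sum_{k=1}^nt_1\cdots t_{k-1}B^{k-1}(u_{t_k}-t_kB)u_{t_{k+1}}\cdots u_{t_n}.
$$
Multiply by $\omega$ and take brackets. By (\ref{rel}), in the $k$-th summand each $u_{t_j}$ with $j>k$ may be replaced with $A$. This gives (\ref{tele}).
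\end{proof}

\begin{Proposition}\label{Ideal}
There is a measure $\pi$ on $C_n$ such that $e_k=\int c_k\,d\pi$ for $0\le k\le n$, and
$$
\langle u_{t_1}\cdots u_{t_n}\omega\rangle=\int\min_{0\le k\le n}(t_1\cdots t_kc_k)\,d\pi
$$
whenever $t_1\le\cdots\le t_n$ are in $\QQ_+$.
\end{Proposition}

\begin{proof}
Step 1). Any $m_R$-primary ideal contains a power of any other, so $\rho B\le A\le\rho'B$ for some $\rho,\rho'\in\QQ_+$. At each valuation, $u_t$ is a concave function of $t$. By monotonicity of the brackets, $g_k$ is concave on $\QQ_+$, and so it extends to a concave function on $(0,\infty)$. It equals $te_k$ for $t\le\rho$ and $e_{k-1}$ for $t\ge\rho'$. Hence $\mu_k=-g_k''$ is a positive measure on $[\rho,\rho']$, and
\begin{equation}\label{mu}
g_k(t)=\int\min(t,b)\,d\mu_k(b),\qquad\int d\mu_k=e_k,\qquad\int b\,d\mu_k(b)=e_{k-1}.
\end{equation}
The left and right derivatives of $g_k$ at $t$ are $\mu_k([t,\infty))$ and $\mu_k((t,\infty))$.

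Step 2). We claim that for $1\le k<n$ and all real $t>0$,
\begin{equation}\label{compare}
\mu_k((0,t])\le\int_{(0,t]}b\,d\mu_{k+1}(b).
\end{equation}
Fix $t\in\QQ_+$. By (\ref{rel}),
$$
\langle u_su_tA^{n-k-1}B^{k-1}\omega\rangle=
\begin{cases}
sg_{k+1}(t)+g_k(s)-se_k&\mbox{if }s\le t,\\
tg_{k+1}(s)+g_k(t)-te_k&\mbox{if }s\ge t.
\end{cases}
$$
The left hand side is concave in $s$, as in Step 1). Comparing the two derivatives at $s=t$ gives
$$
g_{k+1}(t)+\mu_k([t,\infty))-e_k\ge t\mu_{k+1}((t,\infty)).
$$
By (\ref{mu}), this says that $\mu_k((0,t))\le\int_{(0,t]}b\,d\mu_{k+1}$. Letting $t$ decrease to a given real number proves (\ref{compare}).

Step 3). The measures $\mu_k$ and $b\mu_{k+1}$ both have mass $e_k$. Pair their quantile functions. By (\ref{compare}), this gives a measure on $\{(b_k,b_{k+1})\mid b_k\ge b_{k+1}\}$ with marginals $\mu_k$ and $b\mu_{k+1}$. Disintegrating it, we obtain a probability kernel $P_k(b_{k+1},db_k)$, concentrated on $b_k\ge b_{k+1}$, which carries $b\mu_{k+1}$ to $\mu_k$. Define
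$$
\nu=\mu_n(db_n)\,P_{n-1}(b_n,db_{n-1})\cdots P_1(b_2,db_1),
$$
a measure on $\{\rho'\ge b_1\ge\cdots\ge b_n\ge\rho\}$. Put $c_k=b_{k+1}\cdots b_n$, with $c_n=1$.

The $b_k$-marginal of $c_k\nu$ is $\mu_k$. This is clear for $k=n$. If it holds for $k+1$, then the $b_{k+1}$-marginal of $c_k\nu=b_{k+1}c_{k+1}\nu$ is $b\mu_{k+1}$. Since $c_k$ depends only on $b_{k+1},\ldots,b_n$, the $b_k$-marginal is obtained from this by applying $P_k$, and so it is $\mu_k$. Thus (\ref{mu}) gives
\begin{equation}\label{nu}
e_k=\int c_k\,d\nu\quad(0\le k\le n),\qquad g_k(t)=\int\min(t,b_k)c_k\,d\nu\quad(1\le k\le n).
\end{equation}

Step 4). Suppose that $t_1\le\cdots\le t_n$ and $b_1\ge\cdots\ge b_n$. If $b_k<t_k$, then $b_j<t_j$ for all $j>k$. It follows that
$$
\begin{aligned}
\min_{0\le k\le n}(t_1\cdots t_kc_k)&=\prod_{k=1}^n\min(t_k,b_k)\\
&=t_1\cdots t_n+\sum_{k=1}^nt_1\cdots t_{k-1}\big(\min(t_k,b_k)-t_k\big)c_k.
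\end{aligned}
$$
By (\ref{nu}) and (\ref{tele}), the integral of this function against $\nu$ is $\langle u_{t_1}\cdots u_{t_n}\omega\rangle$. Finally $c=(c_0,\ldots,c_n)\in C_n$, since $c_{k-1}/c_k=b_k$ is nonincreasing. We take $\pi$ to be the image of $\nu$ under $b\mapsto c$.
\end{proof}

\section{The integral formula for filtrations}\label{Filt}

The mixed multiplicities of filtrations are given by
\begin{equation}\label{def}
e_R(\cI(1),\ldots,\cI(d);M)=\lim_{m\to\infty}\frac{e_R(I(1)_m,\ldots,I(d)_m;M)}{m^d};
\end{equation}
see \cite[Section 1.1]{C2} and, for modules, \cite[Section 3]{FJ}. They agree with those of \cite{CSS} under the hypothesis of that paper. We only need the limit along $m=j!$, which exists by monotonicity.

For a filtration $\cI$, put $\alpha_m=\phi_{I_m}/m$. Then $\alpha_{mm'}\le\alpha_m$. Say that a nonincreasing sequence $(f_j)$ in $\cP$ \emph{represents} $\cI$ if each $\alpha_m$ is $\ge$ some $f_j$, and each $f_j$ is $\ge$ some $\alpha_m$. The sequence $(\alpha_{j!})$ is an example. By monotonicity of the brackets, if $(f_{i,j})_j$ represents $\cI(i)$ for each $i$, then
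\begin{equation}\label{represent}
e_R(\cI(1),\ldots,\cI(d);M)=\lim_{j\to\infty}\langle f_{1,j}\cdots f_{d,j}\rangle.
\end{equation}
The constant sequence $\phi_I/m$ represents the Noetherian filtration $\{I^{\lceil i/m\rceil}\}_{i\in\NN}$.

\begin{Lemma}\label{Rep}
Suppose that $(f_j)$ represents $\cI$, $(f_j')$ represents $\cJ$, and $t\in\QQ_+$. Then $(f_j+f_j')$ represents $\cI\cJ$, $(tf_j)$ represents $\cI^{(t)}$, and $(\min(f_j,f_j'))$ represents $\cI\vee\cJ$.
\end{Lemma}

\begin{proof}
Let $\beta_m=\phi_{J_m}/m$. The first statement holds since $\phi_{I_mJ_m}/m=\alpha_m+\beta_m$. For the second, $\phi_{I_{\lceil tm\rceil}}/m\ge t\alpha_{\lceil tm\rceil}$. Equality holds when $tm\in\ZZ_+$, and $tm$ can be made divisible by any given integer.

For the third, the $m$-th function of $\cI\vee\cJ$ is $\min_{a+b=m}(a\alpha_a+b\beta_b)/m$, where $\alpha_0=\beta_0=0$. It is at most $\min(\alpha_m,\beta_m)$. It is at least $\min(f_j,f_j')$ as soon as $f_j\le\alpha_a$ and $f_j'\le\beta_a$ for $1\le a\le m$.
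\end{proof}

In particular, (\ref{def}) is additive with respect to products of filtrations, and it does not increase when a filtration is enlarged. It is multiplied by $t$ when one entry $\cI$ is replaced with $\cI^{(t)}$. The last statement follows for real $t$ from the rational case by monotonicity.

\begin{Remark}
All of our results apply to graded families $\{I_m\}$ of $m_R$-primary ideals which are not descending. We replace such a family with the filtration $I_m'=\sum_{i\ge m}I_i$. Each of these sums equals a finite subsum, so the filtration is represented by the same sequences as the family.
\end{Remark}

The case $n=d$ of the next theorem is 1) of Theorem \ref{Int}.

\begin{Theorem}\label{IntRel}
Suppose that $2\le n\le d$, that $\cI$ and $\cJ$ are filtrations, and that $\cK$ is a list of $d-n$ filtrations. Then there is a measure $\pi$ on $C_n$ such that
$$
\begin{aligned}
e_R(\cI^{[n-k]},\cJ^{[k]},\cK;M)&=\int c_k\,d\pi,\\
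e_R(\cI\vee\cJ^{(t_1)},\ldots,\cI\vee\cJ^{(t_n)},\cK;M)&=\int\min_{0\le i\le n}(t_1\cdots t_ic_i)\,d\pi
\end{aligned}
$$
for $0\le k\le n$ and all real $0<t_1\le\cdots\le t_n$.
\end{Theorem}

\begin{proof}
Choose representing sequences for all of the filtrations. Let $\pi_j$ be the measure which Proposition \ref{Ideal} associates to their $j$-th terms. The integrands are continuous and homogeneous of degree one in $c$. We may therefore multiply $\pi_j$ by $|c|=c_0+\cdots+c_n$ and push it forward to the compact set $\{c\in C_n\mid|c|=1\}$, without changing the integrals.

The mass of $\pi_j$ is then the sum of the corresponding numbers $e_0,\ldots,e_n$, which is nonincreasing in $j$. So a subsequence converges weakly to a measure $\pi$. Lemma \ref{Rep} and (\ref{represent}) give the formulas for rational $t_i$. They follow for real $t_i$, since the left hand side is monotone in each $t_i$ and the right hand side is continuous.
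\end{proof}

\section{Ideals generated by powers of parameters}\label{Param}

In this section we suppose that $\dim M=d$, and we use the notation of Section \ref{Sums} with $n=d$. Fix a system of parameters $x_1,\ldots,x_d$ of $R$, and let $\epsilon=e_R((x_1,\ldots,x_d);M)>0$. For $w\in\QQ_+^d$ put $\psi_w(v)=\min_iw_iv(x_i)$. If $mw\in\ZZ_+^d$, then $m\psi_w$ is the function of the ideal $(x_1^{mw_1},\ldots,x_d^{mw_d})$, so $\psi_w\in\cP$. By (M3) and (M4),
\begin{equation}\label{perm}
\langle\psi_w^d\rangle=\epsilon w_1\cdots w_d,\qquad
\langle\psi_{w(1)}\cdots\psi_{w(d)}\rangle\le\epsilon\prod_{j=1}^dw(j)_{\sigma(j)}
\end{equation}
for every permutation $\sigma$.

\begin{Lemma}\label{Diag}
Suppose that $w\in\QQ_+^d$, and that $b_1\ge\cdots\ge b_d$ and $t_1\le\cdots\le t_d$ are in $\QQ_+$. Let $A=\psi_{(b_1w_1,\ldots,b_dw_d)}$ and $B=\psi_w$. Then
$$
\langle u_{t_1}\cdots u_{t_d}\rangle=\epsilon\prod_{i=1}^dw_i\min(t_i,b_i),\qquad e_k=\epsilon w_1\cdots w_d\,b_{k+1}\cdots b_d.
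$$
\end{Lemma}

\begin{proof}
We have $u_t=\psi_{w'}$ with $w_i'=w_i\min(t,b_i)$. So (\ref{perm}), with $\sigma$ the identity, gives the inequality $\le$ in the first formula.

There are $k$ and $\tau\in\QQ_+$ such that $t_i\le\tau\le b_i$ for $i\le k$, and $b_i\le\tau\le t_i$ for $i>k$. Then $u_{t_i}\ge(t_i/\tau)u_\tau$ for $i\le k$, and $u_{t_i}\ge u_\tau$ for $i>k$. Thus
$$
\langle u_{t_1}\cdots u_{t_d}\rangle\ge t_1\cdots t_k\tau^{-k}\langle u_\tau^d\rangle=\epsilon w_1\cdots w_d\,t_1\cdots t_kb_{k+1}\cdots b_d,
$$
which is the reverse inequality. For the second formula, take $k$ of the $t_i$ to be small and the others to be large.
\end{proof}

\begin{proof}[Proof of 2) of Theorem \ref{Int}]
The strictly positive sequences are dense in $C_d$, because $c+\eta(1,\ldots,1)\in C_d$ for $c\in C_d$ and $\eta>0$. Hence the points $c$ with $c_k=\epsilon\gamma^db_{k+1}\cdots b_d$, where $\gamma$ and $b_1\ge\cdots\ge b_d$ are in $\QQ_+$, are dense. The integrands in (\ref{formula}) are continuous and homogeneous, and by monotonicity it suffices to consider the countably many rational $t_i$. By a diagonal argument, we may thus assume that $\pi$ is a finite sum of unit masses at such points. Let these be given by $\gamma(l)$ and $b(l)$ for $1\le l\le N$.

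For $T\in\ZZ_+$, let $w(l)=\gamma(l)(T^l,T^{-l},1,\ldots,1)$. Let $A_l,B_l$ be the pair of Lemma \ref{Diag} for $w(l)$ and $b(l)$. For every $T$, this pair satisfies (\ref{formula}) with the unit mass at the $l$-th point. Put $A=\sum A_l$ and $B=\sum B_l$. These represent Noetherian filtrations. We will show that $e_k$ and $g_k(t)$ for $A,B$ tend, as $T\to\infty$, to the sums over $l$ of the same numbers for $A_l,B_l$. The result then follows from (\ref{tele}).

Suppose that $f_j\in\{A_{l_j},B_{l_j}\}$ for $1\le j\le d$, and that the $l_j$ are not all equal. In (\ref{perm}), let $\sigma$ send a position with the smallest $l_j$ to $1$, and a position with the largest $l_j$ to $2$. This gives
\begin{equation}\label{cross}
\langle f_1\cdots f_d\rangle=O(1/T).
\end{equation}
The assertion about $e_k$ follows by multilinearity.

For $g_k(t)=\langle u_tA^{d-k}B^{k-1}\rangle$, expand the last $d-1$ factors. Since $u_t\le A$, (\ref{cross}) shows that the terms involving two different indices $l$ are $O(1/T)$. For the term involving only $l$, we use
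$$
\min(A_l,tB_l)\le u_t\le\min(A_l,tB_l)+\sum_{m\ne l}(A_m+tB_m).
$$
By (\ref{cross}), this term equals $\langle\min(A_l,tB_l)A_l^{d-k}B_l^{k-1}\rangle+O(1/T)$, as required.
\end{proof}

\section{Minkowski inequalities with remainder}\label{Mink}

Let $n\ge2$, and let $\pi$ be a measure on $C_n$. In this section we put
$$
e_k=\int c_k\,d\pi,\qquad h(t)=\int\min_{0\le j\le n}t^jc_j\,d\pi,
$$
and we define $\delta$ and $\delta_k$ by (\ref{defect}) with $n$ in place of $d$. For $0<k<n$ we write $\theta=k/n$. Splitting the integral at the point where $p=qt^n$ gives, for $p,q\ge0$,
\begin{equation}\label{mellin}
\frac{k(n-k)}{n}\int_0^\infty\min(p,qt^n)\frac{dt}{t^{k+1}}=p^{1-\theta}q^\theta.
\end{equation}

\begin{Lemma}\label{Mellin}
For $0<k<n$,
$$
e_k\le\frac{k(n-k)}{n}\int_0^\infty h(t)\frac{dt}{t^{k+1}}\le e_0^{1-\theta}e_n^\theta.
$$
\end{Lemma}

\begin{proof}
The second inequality follows from $h(t)\le\min(e_0,e_nt^n)$ and (\ref{mellin}). By Fubini's theorem, it suffices to prove the first for the unit mass at a point $c\in C_n$. We may assume that $c_k>0$, and then all $c_j$ are positive. Let $s=c_{k-1}/c_k$. The log convex sequence $s^jc_j$ has its minimum at $j=k$. Hence $h(t)\ge s^kc_k\min(1,(t/s)^n)$, and (\ref{mellin}) applies.
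\end{proof}

\begin{Proposition}\label{Exact}
There are $x,y\ge0$ with $x+y=h(1)$ such that, for all $0<k<n$,
\begin{equation}\label{exact}
e_k\le(e_0-x)^{1-\theta}y^\theta+x^{1-\theta}(e_n-y)^\theta.
\end{equation}
Consequently
$$
\sum_{k=0}^n\binom nke_k\le\big((e_0-x)^{1/n}+y^{1/n}\big)^n+\big(x^{1/n}+(e_n-y)^{1/n}\big)^n.
$$
For any prescribed $e_0,e_n,x,y\ge0$ with $x+y\le\min(e_0,e_n)$, there is a measure with $h(1)=x+y$ which gives equality throughout.
\end{Proposition}

\begin{proof}
The function $H(\tau)=h(\tau^{1/n})$ is concave on $(0,\infty)$, since each $\tau^{j/n}c_j$ is. Let $x+y\tau$ be a supporting line at $\tau=1$. Then $x,y\ge0$ because $H\ge0$, and $x+y=h(1)\le\min(e_0,e_n)$. We have
$$
H(\tau)\le\min(e_0,\,x+y\tau,\,e_n\tau)=\min(e_0-x,\,y\tau)+\min(x,\,(e_n-y)\tau).
$$
To see the equality, note that the right hand side is the minimum of the three numbers in the middle and $e_0-x+(e_n-y)\tau$. This last number is at least $e_0$ if $\tau\ge1$, and at least $e_n\tau$ if $\tau\le1$. Now (\ref{exact}) follows from Lemma \ref{Mellin} and (\ref{mellin}). The second inequality follows by the binomial theorem.

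For equality, place unit masses at the geometric progression from $e_0-x$ to $y$ and at the geometric progression from $x$ to $e_n-y$.
\end{proof}

By Theorem \ref{Int}, the maxima of these bounds over $x+y=h(1)$ are the best upper bounds for $e_k$ and $e_R(\cI\cJ;M)$ in terms of the multiplicities of $\cI$, $\cJ$ and $\cI\vee\cJ$.

The first inequality of the next lemma is a form of Pinsker's inequality \cite{G}. We include a proof.

\begin{Lemma}\label{Two}
Suppose that $0<\theta<1$ and $0\le q\le p\le1$. Let $\delta=p-q$ and $F_\theta=p^{1-\theta}q^\theta+(1-p)^{1-\theta}(1-q)^\theta$. Then
$$
F_\theta\le1-2\theta(1-\theta)\delta^2\quad\mbox{and}\quad F_\theta F_{1-\theta}\le1-4\theta(1-\theta)\delta^2.
$$
\end{Lemma}

\begin{proof}
By continuity we may assume that $0<q<p<1$. Let $a=(1+\theta)/3$ and $z=ap+(1-a)q$. For $0\le s\le\delta$, put $P=z+(1-a)s$ and $Q=z-as$. Then $(P,Q)=(p,q)$ at $s=\delta$, and $P'Q-PQ'=aP+(1-a)Q=z$. The inequality of arithmetic and geometric means gives $P^{1+\theta}Q^{2-\theta}\le z^3$, so
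$$
(P^{1-\theta}Q^\theta)''=-\frac{\theta(1-\theta)z^2}{P^{1+\theta}Q^{2-\theta}}\le-\frac{\theta(1-\theta)}{z}.
$$
The same holds with $1-P$, $1-Q$ and $1-z$. Thus the function
$$
P^{1-\theta}Q^\theta+(1-P)^{1-\theta}(1-Q)^\theta
$$
has second derivative at most $-4\theta(1-\theta)$. At $s=0$ it has value $1$ and derivative $0$. This proves the first inequality.

For the second, let $X=p(1-q)$ and $Y=q(1-p)$. Then $X-Y=\delta$ and $\sqrt X+\sqrt Y\le1$. Expanding the product and using the Cauchy--Schwarz inequality,
$$
\begin{aligned}
1-F_\theta F_{1-\theta}&=(X^\theta-Y^\theta)(X^{1-\theta}-Y^{1-\theta})
=\theta(1-\theta)\int_Y^Xs^{\theta-1}ds\int_Y^Xs^{-\theta}ds\\
&\ge4\theta(1-\theta)(\sqrt X-\sqrt Y)^2\ge4\theta(1-\theta)\delta^2.
\end{aligned}
$$
\end{proof}

\begin{Theorem}\label{Rel}
In the situation of Theorem \ref{IntRel}, let
$$
e_k=e_R(\cI^{[n-k]},\cJ^{[k]},\cK;M),\qquad h(t)=e_R((\cI\vee\cJ^{(t)})^{[n]},\cK;M).
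$$
Then the four inequalities and the equality criteria of Theorem \ref{Main} hold with $n$ in place of $d$, and with $e_R((\cI\cJ)^{[n]},\cK;M)$ in place of $e_R(\cI\cJ;M)$.
\end{Theorem}

\begin{proof}
The left hand side of 4) is $\sum\binom nke_k$. By Theorem \ref{IntRel}, it suffices to prove the statements for an arbitrary measure on $C_n$. For $a,t>0$, the substitution $c_j\mapsto at^jc_j$ preserves $C_n$, $\delta$ and $\delta_k$. It multiplies both sides of each of 1), 2), 3) by the same factor.

To prove 2) and 3), we may thus assume that $e_0=e_n=1$. Take $x,y$ as in Proposition \ref{Exact}, and let $p=1-x$ and $q=y$. Then $p-q=1-h(1)=\delta$, $e_k\le F_\theta$ and $e_{n-k}\le F_{1-\theta}$. So Lemma \ref{Two} gives 2) and 3). Inequality 4) follows from 3) and the identity
$$
\sum_{k=0}^n\binom nkk(n-k)\alpha^{n-k}\beta^k=n(n-1)\alpha\beta(\alpha+\beta)^{n-2}.
$$

To prove 1), we may assume that $e_{k-1}=e_{k+1}=1$, so that $\delta_k=1-h(1)$. Let $c_*=\min(c_{k-1},c_k,c_{k+1})$ and $\delta'=1-\int c_*\,d\pi$. Apply 2) to the image of $\pi$ in $C_2$ under $c\mapsto(c_{k-1},c_k,c_{k+1})$. This gives $e_k^2\le1-\delta'^2$. Every $c\in C_n$ is a convex sequence, so
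$$
\min_jc_j\ge c_*-\frac{k-1}{2}(c_{k+1}-c_{k-1})_+-\frac{n-k-1}{2}(c_{k-1}-c_{k+1})_+.
$$
Each of the two positive parts has integral $1-\int\min(c_{k-1},c_{k+1})\,d\pi$, which is at most $\delta'$. Integrating, we get $\delta_k\le\delta'+\frac{n-2}{2}\delta'=\frac n2\delta'$. This proves 1).

The four inequalities show that equality in Theorem \ref{Old} forces $\delta_k=0$ or $\delta=0$, as appropriate. Conversely, with the normalizations above, $\delta_k=0$ gives $e_k\ge h(1)=1$. Similarly $\delta=0$ gives $e_j\ge h(1)=1$ for all $j$. So the equalities hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
After Theorem \ref{Rel}, only the optimality of the constants remains. For small $\eta>0$, place mass $\frac12$ at each of the two sequences
$$
c_j^{\pm}=(1\pm\eta)^{1-j/d}(1\mp\eta)^{j/d}.
$$
Then $e_0=e_d=1$, $\delta=\eta$, and
$$
e_j=1-2\,\frac{j(d-j)}{d^2}\,\eta^2+O(\eta^3).
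$$
It follows that $s_k=1+O(\eta^2)$, $\delta_k=\eta+O(\eta^2)$, and
$$
\frac{e_k^2}{e_{k-1}e_{k+1}}=1-\frac{4\eta^2}{d^2}+O(\eta^3).
$$
So in each of 1) -- 4), the two sides differ by $O(\eta^3)$. For 4), we obtain any prescribed $\alpha,\beta$ on multiplying $c_j^\pm$ by $\alpha^{d-j}\beta^j$.

By 2) of Theorem \ref{Int}, the $e_j$ and $h$ of this measure are limits of those of filtrations of $R$. The convergence of $h$ is locally uniform, by monotonicity, so $\delta$ and $\delta_k$ converge too. Hence no coefficient can be increased.
\end{proof}

\begin{Corollary}\label{Red}
Suppose that $R$ is formally equidimensional with infinite residue field, $I$ and $J$ are $m_R$-primary ideals, $e_j=e_R(I^{[d-j]},J^{[j]};R)$, and $1\le k\le d-1$. Then $e_k^2=e_{k-1}e_{k+1}$ if and only if there are $p,q\in\ZZ_+$ with the following property. For both $j=k-1$ and $j=k+1$, the ideal $I^p+J^q$ has a reduction generated by $d-j$ elements of $I^p$ and $j$ elements of $J^q$.
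\end{Corollary}

\begin{proof}
Suppose that equality holds, and write $e_{k-1}/e_k=q/p$. After replacing $I,J$ with $I^p,J^q$, we have $e_{k-1}=e_{k+1}$. This number equals $e_R(I+J;R)$, since $\delta_k=0$. By (M3), a joint reduction of type $(d-j,j)$, with $j=k\pm1$, generates an ideal in $I+J$ with the same multiplicity as $I+J$. It is a reduction of $I+J$ by Rees's theorem \cite[Theorem 11.3.1]{HS}.

Conversely, suppose that the reductions exist. After the same replacement, (M3) and (M2) give $e_{k\pm1}\le e_R(I+J;R)\le e_k$. Thus $e_{k-1}e_{k+1}\le e_k^2$, and equality holds.
\end{proof}

\begin{Remark}
Suppose that $M=R$ and $e_0=e_d>0$. If $\delta=0$, then $\cI$, $\cJ$ and $\cI\vee\cJ$ have the same saturation, by the Rees theorem for filtrations of \cite{BLQ} and \cite{C2}. This recovers the known description of equality in 4).

Further, $\delta$ controls the metric $d_1(\cI,\cJ)=2e_R(\cI\cap\cJ;R)-e_0-e_d$, which Qi \cite{Q} introduced for analytically irreducible $R$. In such a ring multiplicities are limits of normalized lengths, and
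$$
\lambda(R/(I_m\cap J_m))=\lambda(R/I_m)+\lambda(R/J_m)-\lambda(R/(I_m+J_m)).
$$
Since $I_m+J_m\subset(\cI\vee\cJ)_m$, we get $d_1(\cI,\cJ)\le2\delta e_0$. So the gaps in 2), 3) and 4) of Theorem \ref{Old} bound the square of this distance.
\end{Remark}

\section{More than two filtrations}\label{Several}

\begin{proof}[Proof of Theorem \ref{Many}]
By Theorem \ref{IntRel} and Lemma \ref{Mellin}, for $p,q\in\ZZ_+$ and any list $\cK$ of $d-p-q$ filtrations,
\begin{equation}\label{merge}
e_R(\cI^{[p]},\cJ^{[q]},\cK;M)\le\frac{pq}{p+q}\int_0^\infty e_R((\cI\vee\cJ^{(t)})^{[p+q]},\cK;M)\frac{dt}{t^{q+1}}.
\end{equation}
Apply this to $\cI(1)$ and $\cI(2)$, then to $\cI(1)\vee\cI(2)^{(t_2)}$ and $\cI(3)$, and so on. The product of the constants is
$$
\prod_{j=2}^r\frac{(d_1+\cdots+d_{j-1})d_j}{d_1+\cdots+d_j}=\frac{d_1\cdots d_r}{d}.
$$
This proves 1). If all the $\cI(j)$ are equal, then each step is an equality by (\ref{mellin}), so the constant is optimal.

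For 2), we first note that if $n_1+\cdots+n_s=n$ and $\cK$ has length $d-n$, then
\begin{equation}\label{holder}
e_R(\cJ(1)^{[n_1]},\ldots,\cJ(s)^{[n_s]},\cK;M)\le\prod_{j=1}^se_R(\cJ(j)^{[n]},\cK;M)^{n_j/n}.
\end{equation}
This follows by induction on $s$. Adjoin $\cJ(1)^{[n_1]}$ to $\cK$, use the inductive hypothesis, and apply Lemma \ref{Mellin} to each factor. Now (\ref{holder}), with $\cK=\cI(i)^{[d_i]}$, gives
$$
E\le\prod_{j\ne i}e_R(\cI(i)^{[d_i]},\cI(j)^{[d-d_i]};M)^{\theta_j/(1-\theta_i)}.
$$
Apply 3) of Theorem \ref{Main} to each factor. The exponents add up to $1$, so the inequality of arithmetic and geometric means yields 2). If the $\cI(j)$ with $j\ne i$ coincide, then 2) is 3) of Theorem \ref{Main}, so the constant $2$ is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CP}]
The completely positive matrices form a closed convex cone. By (\ref{def}), it suffices to treat ideals $I_1,\ldots,I_r,K_3,\ldots,K_d$. Make the residue field infinite, and cut successively by superficial elements of $K_d,\ldots,K_3$ \cite[Theorem 17.4.6]{HS}. This reduces us to $d=2$. By completion and the associativity formula \cite[Theorem 17.4.8]{HS}, we may assume that $M=R$ is a complete domain. Passing to the normalization changes the matrix by a positive scalar, so we may assume that $R$ is normal.

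By \cite{Li2}, there is a resolution of singularities $X\to{\rm Spec}(R)$ with $I_i\mathcal O_X=\mathcal O_X(-D_i)$ for all $i$. Then $e_R(I_i,I_j;R)=-(D_i\cdot D_j)$; see \cite[Section 1.1]{C2}. Let $E_1,\ldots,E_m$ be the exceptional curves, and let $N$ be the matrix with entries $-(E_a\cdot E_b)$. It is positive definite \cite[Section 14]{Li1}, and its off-diagonal entries are nonpositive. Since $\gamma\,{\rm Id}-N$ has nonnegative entries for $\gamma\gg0$, so does $\exp(-sN)$ for all $s\ge0$.

Let $z_i$ be the vector of coefficients of $D_i$. The entries $-(D_i\cdot E_a)$ of $Nz_i$ are nonnegative, because $\mathcal O_X(-D_i)$ is generated by global sections. So the vectors $y_i(s)=\exp(-sN)Nz_i$ have nonnegative entries, and
$$
e_R(I_i,I_j;R)=z_i^TNz_j=2\int_0^\infty y_i(s)^Ty_j(s)\,ds.
$$
This expresses our matrix as an integral of completely positive matrices.

For the converse, use the notation of Section \ref{Param} with $d=2$, and let $\chi_l=\psi_{(T^l,T^{-l})}$. By (\ref{perm}), $\langle\chi_l^2\rangle=\epsilon$, and $\langle\chi_l\chi_m\rangle\le\epsilon/T$ for $l\ne m$. Given $\xi_{il}\in\QQ_+$, put $f_i=\sum_l\xi_{il}\chi_l$. Then $\langle f_if_j\rangle\to\epsilon\sum_l\xi_{il}\xi_{jl}$ as $T\to\infty$. These limits are dense in the cone of completely positive matrices.
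\end{proof}

Theorem \ref{CP} says more than that the matrix is nonnegative and positive semidefinite. Horn's inequality \cite{HN} states that $(\sum\xi_i)^2\ge4\sum\xi_i\xi_{i+1}$ for $\xi_i\ge0$, with indices in $\ZZ/5\ZZ$. So for $d=2$,
$$
e_R(\cI(1)\cdots\cI(5);M)\ge4\sum_{i\in\ZZ/5\ZZ}e_R(\cI(i),\cI(i+1);M).
$$
This inequality fails for the positive definite circulant matrix with first row $(1,\frac35,0,0,\frac35)$.

We end with the case $r\ge3$, $d\ge3$. One might guess that Theorem \ref{CP} already gives all inequalities between mixed multiplicities. This is false. Let $d=3$ and $e_{ijk}=e_R(\cI(1)^{[i]},\cI(2)^{[j]},\cI(3)^{[k]};M)$. We claim that
\begin{equation}\label{cubic}
e_{111}^3\le27\,e_{210}e_{021}e_{102}.
\end{equation}
The multiplicity of $\cI(1)\vee\cI(2)^{(s)}\vee\cI(3)^{(t)}$ is at most $\min(se_{210},s^2te_{021},t^2e_{102})$. Substitute this in 1) of Theorem \ref{Many}. If one of the three numbers is zero, we get $e_{111}=0$. Otherwise let $g$ be their geometric mean, and use the coordinates $X=\log(e_{210}/(tg))$ and $Y=\log(se_{021}/g)$. We obtain
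$$
e_{111}\le\frac g3\iint_{\RR^2}\exp\big(\min(X,Y,-X-Y)\big)\,dX\,dY=3g,
$$
which is (\ref{cubic}).

On the other hand, consider the array with $e_{111}=1$, $e_{210}=e_{021}=e_{102}=\frac14$, $e_{120}=e_{012}=e_{201}=8$, and $e_{300}=e_{030}=e_{003}$ large. It violates (\ref{cubic}). Yet its three matrices in Theorem \ref{CP} are nonnegative and positive definite, and such $3\times3$ matrices are completely positive.

In the other direction, one might guess that mixed multiplicities are log convex as a function of the type $(d_1,\ldots,d_r)$. This is also false. In $R=\CC[[x_1,\ldots,x_4]]$, let $I=(x_1^2,x_2^2,x_3,x_4)$, $J=(x_1,x_2,x_3^2,x_4^2)$ and $K=IJ$. By Lemma \ref{Diag}, the mixed multiplicities of $I$ and $J$ are $4,2,1,2,4$. Hence
$$
e_R(I,J,K,K;R)^2=36>30=e_R(I,I,J,J;R)\,e_R(K;R).
$$

\end{document}
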